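\documentclass[10pt]{amsart}
\usepackage[a4paper, margin=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\Kaz}{\mathrm{Kaz}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{subsection}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defn}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
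\newtheorem{con}[lem]{Conclusion}

\begin{document}
\title[Base change to the field of norms]{Base change character identities between $p$-adic fields and local function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the field of norms of a ramified $\Z_p$-extension of a $p$-adic field $F$. For a split reductive group $G$, we construct a norm map from twisted conjugacy classes of $G(X)$, a group in characteristic $p$, to the $F$-points of the Steinberg quotient of $G$. We prove that base change from $\GL_n(F)$ to $\GL_n(X)$ satisfies Shintani's character identity and is characterized by it. The twisted characters are locally integrable if $F\neq\Q_p$, and need not be if $F=\Q_p$. For simply connected $G$, we show that base change up the tower stays at bounded level, up to an error of small elliptic norm.
\end{abstract}
\maketitle

\tableofcontents

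\section{Introduction}
\subsection{Main Results}
Let $F$ be a non-archimedean local field of residue characteristic $p$, and let $F_\infty/F$ be a ramified Galois extension with group $\Gamma\cong\Z_p$. We fix a topological generator $\theta$ of $\Gamma$ and write $F_j$ for the subextension of degree $p^j$. By Fontaine and Wintenberger \cite{Wi83}, the norm compatible sequences $x=(x^{(j)})_{j\geq 0}$, $x^{(j)}\in F_j$, form a local field $X$ of characteristic $p$, the \textit{field of norms}. On it $\theta$ acts as an automorphism of infinite order. We are mainly interested in the case where $F$ is $p$-adic, that is, of characteristic $0$.

Let $G$ be a split connected reductive group over $\Z$, and let $\cc$ be the quotient of $G_F$ by conjugation. A point of $\cc(F)$ is \textit{regular} if its fiber consists of strongly regular semisimple elements. For $G=\GL_n$, the set $\cc(F)$ consists of the monic polynomials of degree $n$ with nonzero constant term, and regular means separable. For $\delta\in G(F_j)$, the image in $\cc$ of
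\[
N_j\delta=\delta\,\theta(\delta)\cdots\theta^{p^j-1}(\delta)
\]
is an $F$-point $\NN_j\delta$. It is unchanged by \textit{$\theta$-conjugation} $\delta\mapsto g^{-1}\delta\theta(g)$; see \cite{Ko82}.

Base change of finite degree is defined by means of this map. If $\pi$ is an irreducible tempered representation of $\GL_n(F)$, with character $\Theta_\pi$, then its lift to $\GL_n(F_j)$ is the $\theta$-stable tempered representation whose twisted character is $\Theta_\pi\circ\NN_j$. This definition is due to Shintani \cite{Sh}. The lift was constructed by Langlands \cite{Lan} for $n=2$, by Arthur and Clozel \cite{AC} for all $n$, and by Henniart and Lemaire \cite{HL} in positive characteristic. Under the local Langlands correspondence $\rec$ of \cite{LRS,HT,He00} it becomes restriction of parameters.

The Weil group $W_X$ is the kernel of $W_F\to\Gamma$. So there is also a lift of infinite degree, namely the tempered representation $\Pi$ of $\GL_n(X)$ with
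\begin{equation}\label{eq def Pi}
\rec_X(\Pi)=\rec_F(\pi)|_{W_X\times \SL_2(\C)}.
\end{equation}
Takata \cite{Ta} constructed this lift from the lifts of finite degree, using Kazhdan's isomorphisms between Hecke algebras over close local fields \cite{Ka}. That leaves the problem of describing it by a norm map and a character identity, as one does in finite degree. To our knowledge neither was known for $n\geq2$. The product defining $N_j$ would have infinitely many factors, a $p$-adic field $F$ is not a subfield of $X$, and $\theta$ is not an algebraic automorphism of $G(X)$.

In this article we solve this problem. Write $v_j$ for the normalized valuation of $F_j$. We say that elements $y_j\in F_j$ \textit{tend to} $x\in X$ if $v_j(y_j-x^{(j)})\to\infty$, and we apply this to points of $G$ coordinate by coordinate. Let $\UU\subset F^\times$ be the group of elements that are norms from every $F_j$.

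\begin{thm}\label{thm norm}
\begin{enumerate}[(a)]
\item There is a unique map $\NN:G(X)\to\cc(F)$ such that $\NN_j\delta_j\to\NN\delta$ whenever $\delta_j\to\delta$. It is continuous and invariant under $\theta$-conjugation.
\item Let $G=\GL_n$. A regular polynomial is in the image of $\NN$ if and only if each of its roots $x$ satisfies $N_{F(x)/F}(x)\in\UU$.
\item Let $G=\GL_n$ and let $F$ be $p$-adic. Let $G(X)^{\reg}$ be the open set where $\NN$ is regular. Every continuous function on $G(X)^{\reg}$ which is invariant under $\theta$-conjugation factors through $\NN$.
\end{enumerate}
\end{thm}

The map $\NN$ is given by an explicit convergent series, see (\ref{eq series}).

Tempered representations will always be irreducible. If $\Pi$ is a $\theta$-stable tempered representation of $\GL_n(X)$, let $I_\theta$ be the operator which satisfies $I_\theta\Pi(g)=\Pi(\theta(g))I_\theta$ and fixes the newvector. The \textit{twisted character} of $\Pi$ is the distribution $f\mapsto\tr(\Pi(f)I_\theta)$. Our main theorem is the following.

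\begin{thm}\label{main thm}
Let $G=\GL_n$, let $\pi$ be a tempered representation of $G(F)$, and let $\Pi$ be its lift (\ref{eq def Pi}).
\begin{enumerate}[(a)]
\item The representation $\Pi$ is $\theta$-stable, and for every $f\in C_c^\infty(G(X)^{\reg})$ we have
\begin{equation}\label{eq main}
\tr(\Pi(f)I_\theta)=\int_{G(X)}f(\delta)\,\Theta_\pi(\NN\delta)\,d\delta.
\end{equation}
Every $\theta$-stable tempered representation of $G(X)$ is such a lift.
\end{enumerate}
Assume moreover that $F$ is $p$-adic.
\begin{enumerate}[(a),start=2]
\item $\Pi$ is the only $\theta$-stable tempered representation whose twisted character on $G(X)^{\reg}$ is a nonzero multiple of $\Theta_\pi\circ\NN$.
\item If $F\neq\Q_p$, then the complement of $G(X)^{\reg}$ has measure zero, $\Theta_\pi\circ\NN$ is locally integrable, and (\ref{eq main}) holds for \textbf{every} $f\in C_c^\infty(G(X))$.
\item If $F=\Q_p$, $n\geq2$, and $\pi$ is unitarily induced from the trivial character of a Borel subgroup, then the twisted character of $\Pi$ is \textbf{not} a locally integrable function.
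\end{enumerate}
\end{thm}

Proposition \ref{prop distribution} gives a formula for the whole distribution which is valid for $\Q_p$ as well. Part (b) describes $\Pi$ without any mention of Galois representations. Hence the correspondence in characteristic $p$ determines the one in characteristic $0$:

\begin{cor}\label{cor llc}
Let $F$ be $p$-adic and let $\pi$ be a tempered representation of $\GL_n(F)$. For each ramified $\Z_p$-extension of $F$, with field of norms $X$, let $\Pi_X$ be the tempered representation singled out by (\ref{eq main}). Then $\rec_F(\pi)$ is the only tempered parameter which restricts to $\rec_X(\Pi_X)$ for all of these extensions.
\end{cor}

For $\GL_n$, one reads off from the parameter that the level of the lift to $F_j$ is bounded as $j$ grows. For other groups the norm map gives a substitute, which uses no parameters and no hypothesis on $p$. Let $F$ be $p$-adic, let $G$ be semisimple and simply connected, and let $\Theta$ be a stable virtual character of $G(F)$. By a \textit{base change} of $\Theta$ to $F_j$ we mean a finite linear combination $\tilde\Theta_j$ of twisted characters of irreducible representations of $G(F_j)$ which equals $\Theta\circ\NN_j$ on the regular set. It exists by \cite[Ch.~XI]{MW}. We write $\tilde\Theta_j=\tilde\Theta_j^{\leq m}+\tilde\Theta_j^{>m}$, where the first term collects the representations having nonzero fixed vectors under the principal congruence subgroup of level $\p_j^m$. Let $\|\cdot\|_j$ be the elliptic norm, recalled in \S\ref{sec EP}.

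\begin{thm}\label{thm general}
In this situation the following hold.
\begin{enumerate}[(a)]
\item We have $\|\tilde\Theta_j\|_j=\|\Theta\|_0$ for all $j$, and $\displaystyle\lim_{m\to\infty}\sup_j\|\tilde\Theta_j^{>m}\|_j=0$.
\item Fix $m\geq1$. For large $j$, Kazhdan's isomorphism turns $\tilde\Theta_j^{\leq m}$ into a linear combination $\Xi_j$ of twisted characters of $G(X)$. If $f\in C_c^\infty(G(X)^{\reg})$ has level $m$, then $\Xi_j(f)=\int f(\delta)\Theta(\NN\delta)\,d\delta$ for all large $j$.
\end{enumerate}
\end{thm}

In particular, if $\Theta$ does not vanish on the elliptic set, there is an $m$ with $\tilde\Theta_j^{\leq m}\neq0$ for all $j$. This theorem is weaker than what we obtain for $\GL_n$. One expects $\tilde\Theta_j^{>m}=0$ for some $m$ independent of $j$, and we do not prove that.

\subsection{Motivations}
The method of close fields \cite{De,Ka} compares representations of level $m$ of $G(F)$ with representations in characteristic $p$ only if the absolute ramification index of $F$ is at least $m$. For a fixed field such as $\Q_p$ it therefore misses most representations. For $\GL_n$, Henniart combined it with base change in his proof of the numerical local Langlands correspondence \cite{He88}. Theorem \ref{main thm} makes the comparison into an identity between character values, for every $p$-adic field and at every level. Theorem \ref{thm general} shows that for any split simply connected group, a single cyclic base change brings all but an arbitrarily small part of a stable elliptic character within the range of Kazhdan's isomorphism.

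One may also start from $X=k((t))$, with $k$ finite, and a $k$-linear automorphism $\theta$ of infinite order with $\theta(t)\equiv t \bmod t^2$. By a theorem of Wintenberger \cite{Wi80}, the pair $(X,\theta)$ comes from a totally ramified $\Z_p$-extension of some local field $F$, of characteristic $0$ or $p$. Thus Theorem \ref{main thm}(a) computes, on the regular set, the twisted tempered characters of $\GL_n(k((t)))$ for all such $\theta$. Part (d) shows that the local integrability theorem of Harish-Chandra and Clozel \cite{HC,Cl} does not extend to these automorphisms.

\subsection{Outline of the paper}
The norm map is constructed in \S\ref{sec norm}. The point is that the maps $\NN_j$ are equicontinuous, which we see by sorting the terms of $\tr N_j\delta$ according to their period. In \S\ref{sec background} we collect what we need about base change and close fields. Parts (a) and (b) of Theorem \ref{main thm} and Corollary \ref{cor llc} follow in \S\ref{sec regular}.

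The singular set needs more work. In \S\ref{sec reduction} we reduce part (c) to the statement that certain sets have measure zero. This statement is proved in \S\ref{sec singular} by moving the question to a division algebra, and the same method gives Theorem \ref{thm norm}(c). The field $\Q_p$ is treated in \S\ref{sec Qp}, and Theorem \ref{thm general} in \S\ref{sec general}.

\section{Norm Mapping}\label{sec norm}
\subsection{Limits along the tower}
We write $\OO_j,\p_j$ for the integers of $F_j$ and their maximal ideal, and $\OO_X,\p_X,v$ for the corresponding objects of $X$. We fix a uniformizer $t$ of $X$. By local class field theory, the upper ramification groups of $F_\infty/F_j$ are all open. The reciprocity map $F^\times\to\Gamma$ is surjective with kernel $\UU$, and by compactness $\UU=\{x^{(0)}:x\in X^\times\}$.

Let $F_{j_0}$ be the maximal unramified subextension. The index $j$ is at least $j_0$ whenever $F_j$ is compared with $X$. The map $x\mapsto x^{(j)}$ is multiplicative, commutes with $\theta$, and satisfies $v_j(x^{(j)})=v(x)$. By \cite[\S2]{Wi83} it induces a ring isomorphism
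\begin{equation}\label{eq trunc}
\OO_X/\p_X^{r_j}\xrightarrow{\sim}\OO_j/\p_j^{r_j},\qquad r_j=\lceil (p-1)i_j/p\rceil .
\end{equation}
Here $i_j$ is the smallest upper ramification break of $F_\infty/F_j$, and $i_j\to\infty$.

Our sequences may be indexed by any infinite set of $j$. Elements $y_j\in\OO_j$ tend to $x$ exactly when their lifts to $\OO_X$ under (\ref{eq trunc}) converge to $x$. After multiplying by powers of $t^{(j)}$, we conclude that limits are unique and are compatible with the field operations, with valuations and with $\theta$. We also conclude that every \textit{bounded} sequence, meaning one with $v_j(y_j)$ bounded below, has a convergent subsequence.

Let $H$ be either $G$ or a standard (block upper triangular) parabolic subgroup of $\GL_n$. We embed $H$ as a closed subscheme of an affine space over $\Z$, and define convergent and bounded sequences $h_j\in H(F_j)$ by coordinates. Every $h\in H(X)$ is a limit. For a parabolic subgroup this is seen entry by entry. For $G$ it follows from the smoothness of $G$ and the Cartan decomposition.

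Let $H[m]\subset H(\OO_X)$ and $H_j[m]\subset H(\OO_j)$ be the principal congruence subgroups of level $m\geq1$. A function on $G(X)$ has \textit{level $m$} if it is bi-invariant under $G[m]$, and likewise over $F_j$. We put $K=G(\OO_X)$ and $K_j=G(\OO_j)$. We always use the right Haar measures which give $H(\OO_X)$ and $H(\OO_j)$ volume $1$.

\begin{defn}
Let $f\in C_c^\infty(H(X))$ and $f_j\in C_c^\infty(H(F_j))$. We write $f_j\to f$ if the supports of the $f_j$ are uniformly bounded, and $f_j(h_j)=f(h)$ for large $j$ whenever $h_j\to h$.
\end{defn}

\begin{lem}\label{lem functions}
\begin{enumerate}[(a)]
\item If $h_j\to h$, then $1_{H_j[m]h_j}\to 1_{H[m]h}$ and $1_{H_j[m]h_jH_j[m]}\to1_{H[m]hH[m]}$.
\item Every $f$ is a limit, and two sequences tending to $f$ agree for large $j$.
\item If $f_j\to f$, then $\int f_j=\int f$ for large $j$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $y_j\to y$. For large $j$ we have $y_jh_j^{-1}\in H_j[m]$ if and only if $yh^{-1}\in H[m]$, which is the first claim in (a). If $y=khk'$ with $k,k'\in H[m]$, choose $k_j'\to k'$. Then $y_jk_j'^{-1}h_j^{-1}\to k$, so $y_j\in H_j[m]h_jH_j[m]$ for large $j$. Conversely, if $y_j=k_jh_jk_j'$ with $k_j,k_j'\in H_j[m]$ for infinitely many $j$, we pass to a convergent subsequence and get $y\in H[m]hH[m]$.

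Any $f$ is a linear combination of functions $1_{H[m]h}$, so it is a limit. If two sequences tending to $f$ differed at points $y_j$ for infinitely many $j$, a convergent subsequence of the $y_j$ would give a contradiction. This proves (b). It also reduces (c) to the equality $\vol H_j[m]=\vol H[m]$, which holds once $r_j\geq m$.
\end{proof}

\subsection{Definition of the norm map}
Let $A$ be a $d\times d$ matrix over $F_j$ or over $X$. For $i\geq0$, choose a set $W_i$ of representatives, up to translation, of the maps $w:\Z\to\{1,\dots,d\}$ of exact period $p^i$. For $w\in W_i$ put
\[
x_w(A)=\prod_{a=0}^{p^i-1}\theta^a\bigl(A_{w(a),w(a+1)}\bigr).
\]
The next formula is a matrix version of the classical expansion of the norm of a sum \cite[V, \S3]{Se}.

\begin{lem}\label{lem necklace}
For $A\in M_d(F_j)$ we have
\[
\tr N_jA=\sum_{i=0}^{j}\sum_{w\in W_i}\Tr_{F_i/F}\,N_{F_j/F_i}\bigl(x_w(A)\bigr).
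\]
\end{lem}
\begin{proof}
Multiplying out, $\tr N_jA$ is the sum of the terms $\prod_{a=0}^{p^j-1}\theta^a(A_{w(a),w(a+1)})$ over all $w$ of period dividing $p^j$. If $w$ has exact period $p^i$, its term is $N_{F_j/F_i}(x_w(A))$. It has $p^i$ distinct translates, and replacing $w(a)$ by $w(a-1)$ applies $\theta$ to the term.
\end{proof}

\begin{lem}\label{lem ramification}
Let $c\geq1$.
\begin{enumerate}[(a)]
\item For large $i$ we have $\Tr_{F_i/F}(\OO_i)\subset\p_0^c$.
\item For each $i$ there is an $m$ with the following property. If $j\geq i$ and $x,y\in\OO_j$ are congruent modulo $\p_j^m$, then $N_{F_j/F_i}(x)\equiv N_{F_j/F_i}(y)\bmod\p_i^c$.
\end{enumerate}
\end{lem}
\begin{proof}
The inclusion in (a) holds as soon as $\p_0^c$ divides the different of $F_i/F$. Measured with $v_0$, the different has valuation $\int_{-1}^\infty(1-|\Gal(F_i/F)^u|^{-1})\,du$. This tends to infinity because every $\Gamma^u$ is infinite.

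For (b), the Herbrand function satisfies
\begin{equation}\label{eq herbrand}
\psi_{F_j/F_i}(c)\leq\int_0^c[\Gal(F_\infty/F_i)^0:\Gal(F_\infty/F_i)^u]\,du=:B<\infty .
\end{equation}
Take $m\geq B+c$. If $v_j(x)\geq c$, then both norms lie in $\p_i^c$. Otherwise $y/x\in1+\p_j^{m-c}$, and the norm of such an element lies in $1+\p_i^c$ by \cite[V, \S2 and \S6]{Se}.
\end{proof}

\begin{prop}\label{prop equicontinuity}
Given $a\geq0$ and $c\geq1$, there is an $m$, \textbf{independent of $j$}, such that
\[
A,B\in M_d(\p_j^{-a}),\quad A\equiv B\bmod \p_j^m\quad\Longrightarrow\quad \tr N_jA\equiv\tr N_jB\bmod\p_0^c .
\]
\end{prop}
\begin{proof}
Multiplying a matrix by $t^{(j)}$ multiplies its image under $N_j$ by $t^{(0)}$, so we may assume $a=0$. Expand both traces by Lemma \ref{lem necklace}. By Lemma \ref{lem ramification}(a), there is an $i_1$ such that all terms with $i\geq i_1$ lie in $\p_0^c$. We have $x_w(A)\equiv x_w(B)\bmod\p_j^m$. So Lemma \ref{lem ramification}(b), applied to the finitely many $i<i_1$, gives an $m$ for which the remaining norms agree modulo $\p_0^c\OO_i$. Their traces then agree modulo $\p_0^c$.
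\end{proof}

\begin{proof}[Proof of Theorem \ref{thm norm}(a)]
Let $A\in M_d(\OO_X)$, and let $A^{(j)}$ be the matrix of the $j$-th components of its entries. Then $N_{F_j/F_i}(x_w(A^{(j)}))=x_w(A)^{(i)}$. Hence the numbers $\tr N_jA^{(j)}$ are the partial sums of
\begin{equation}\label{eq series}
\sum_{i\geq0}\sum_{w\in W_i}\Tr_{F_i/F}\bigl(x_w(A)^{(i)}\bigr),
\end{equation}
which converges in $F$ by Lemma \ref{lem ramification}(a). By Proposition \ref{prop equicontinuity}, $\tr N_jA_j$ has the same limit for every sequence $A_j\to A$, and this limit is continuous in $A$. Scaling by powers of $t$ extends both statements to $M_d(X)$.

The coordinate ring of $\cc$ is generated by the traces of finitely many representations of $G$ defined over $\Z$, for instance Weyl modules. Applying the above to them shows that $\NN$ exists and is continuous. It is unique because every $\delta$ is a limit. It is invariant because $g_j^{-1}\delta_j\theta(g_j)\to g^{-1}\delta\theta(g)$ when $g_j\to g$.
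\end{proof}

For $G=\GL_1$ we get $\NN x=x^{(0)}$. For $G=\GL_n$, the product of the roots of $\NN\delta$ is $(\det\delta)^{(0)}$, and multiplying $\delta$ by $z\in X^\times$ multiplies each root by $z^{(0)}$.

Let $P\subset\GL_n$ be a standard parabolic subgroup with Levi quotient $M$. We write $\NN^Mb\in\cc_M(F)$ for the tuple of the norms of the diagonal blocks of $b\in P(X)$, and define $\NN_j^M$ in the same way. The product of this tuple of polynomials is $\NN b$.

\begin{cor}\label{cor pullback}
Let $f_j\to f$ on $G$, and let $h$ be a locally constant function on an open subset of $\cc(F)$ which contains $\NN(\operatorname{supp}f)$. For large $j$, this open set contains $\NN_j(\operatorname{supp}f_j)$, and
\[
\int_{G(F_j)}f_j\cdot(h\circ\NN_j)=\int_{G(X)}f\cdot(h\circ\NN).
\]
The same holds for functions on $P$ and the maps $\NN_j^M$, $\NN^M$.
\end{cor}
\begin{proof}
Any sequence of points in the supports has a subsequence tending to a point of $\operatorname{supp}f$, which gives the first claim. Then $f_j\cdot(h\circ\NN_j)\to f\cdot(h\circ\NN)$, and Lemma \ref{lem functions}(c) applies.
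\end{proof}

\subsection{The image of the norm map}\label{sec image}
Let $G=\GL_n$. We let $\delta\in G(F_j)$ act on $F_j^n$ by the semilinear operator $\delta\theta$, whose $p^j$-th power is $N_j\delta$. By the Iwasawa decomposition, $\delta\theta$ preserves a flag of type $P$ if and only if $\delta=kb\theta(k)^{-1}$ with $k\in K_j$ and $b\in P(F_j)$. The same is true over $X$. We call $\delta$ \textit{irreducible} if this happens only for $P=G$.

Suppose that $Q=\NN_j\delta$ is regular. On a $\delta\theta$-stable subspace, $N_j\delta$ has a characteristic polynomial $Q'\in F[T]$ dividing $Q$, and the subspace is $\ker Q'(N_j\delta)$. Conversely every such kernel is stable. Thus \textit{the $\delta\theta$-stable flags correspond bijectively to the ordered factorizations of $Q$ over $F$}. Here and below all factors are monic.

\begin{lem}\label{lem flag}
Let $\delta\in G(X)^{\reg}$ and $\NN\delta=Q_1\cdots Q_r$. Then $\delta$ is $\theta$-conjugate to a block upper triangular $b$ with $\NN^Mb=(Q_1,\dots,Q_r)$.
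\end{lem}
\begin{proof}
Choose $\delta_j\to\delta$. By Hensel's lemma, for large $j$ the polynomials $\NN_j\delta_j$ have factorizations which tend to the given one. The corresponding flags give $\delta_j=k_jb_j\theta(k_j)^{-1}$. Now pass to a subsequence along which $k_j$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm norm}(b)]
Apply Lemma \ref{lem flag} to the factorization into irreducibles. For a root $x$ of $Q_a$ we get $N_{F(x)/F}(x)=(\det b_a)^{(0)}\in\UU$, where $b_a$ is the $a$-th diagonal block.

For the converse we may assume that the polynomial $Q$ is irreducible, with root $x$. After scaling by a power of $t^{(0)}$, we may also assume that $x$ is integral. Put $L=F(x)$. By the functoriality of the reciprocity map, $x$ is a norm from $LF_j$. Hence it is the norm of an element $y_j$ in the maximal order of $L\otimes_FF_j$. In an $\OO_j$-basis of that order, the operator $y_j\circ(1\otimes\theta)$ has the form $\delta_j\theta$ with $\delta_j\in M_n(\OO_j)$, and $\NN_j\delta_j=Q$. The valuation of $\det\delta_j$ does not depend on $j$. So the sequence $\delta_j$ is bounded in $G$, and the limit $\delta$ of a subsequence has $\NN\delta=Q$.
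\end{proof}

\section{Background}\label{sec background}
\subsection{Cyclic base change}
Let $G=\GL_n$, let $\pi$ be a tempered representation of $G(F)$, and let $\pi_j$ be the tempered representation of $G(F_j)$ whose parameter is the restriction of $\rec_F(\pi)$. It is generic and $\theta$-stable. Normalize $I_\theta$ so that it preserves a Whittaker functional $\lambda$ attached to a $\theta$-invariant additive character. Then
\begin{equation}\label{eq finite}
\tr(\pi_j(f)I_\theta)=\int_{G(F_j)}f(\delta)\,\Theta_\pi(\NN_j\delta)\,d\delta
\end{equation}
for $f$ supported on the regular set. If $F$ is $p$-adic, this holds for all $f\in C_c^\infty(G(F_j))$, with an absolutely convergent integral. See \cite[Ch.~1, \S2 and Theorem 6.2]{AC} and \cite{He01} in characteristic $0$, and \cite{HL} in characteristic $p$.

Let $K_j^{\mathrm{mir}}(c)\subset K_j$ consist of the matrices whose last row is congruent to $(0,\dots,0,1)$ modulo $\p_j^c$. By \cite{JPSS}, for the least $c$ such that this group has nonzero fixed vectors in $\pi_j$, they form a line $\C\xi$, the line of \textit{newvectors}. Moreover $\lambda(\pi_j(d)\xi)\neq0$ for some $d=\mathrm{diag}(a^{n-1},\dots,a,1)$.

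\begin{lem}\label{lem newvector}
The operator $I_\theta$ in (\ref{eq finite}) fixes $\xi$.
\end{lem}
\begin{proof}
We have $I_\theta\xi=\epsilon\xi$ for a scalar $\epsilon$, since $K_j^{\mathrm{mir}}(c)$ is $\theta$-stable. This group contains $d^{-1}\theta(d)$. Therefore $\lambda(\pi_j(d)\xi)=\lambda(I_\theta\pi_j(d)\xi)=\epsilon\,\lambda(\pi_j(d)\xi)$.
\end{proof}

\subsection{Close fields}
Let $G$ be split reductive and fix $m\geq1$. Each double coset of $G[m]$ contains an element $k\mu(t)k'$, where $k,k'\in K$ and $\mu$ is a dominant cocharacter. For $r_j>m$, send it to the double coset of $k_j\mu(t^{(j)})k'_j$ under $G_j[m]$, where $k_j,k_j'$ agree with $k,k'$ modulo $\p_j^m$. Kazhdan \cite{Ka} proved that for large $j$ this is a bijection, and that it defines an isomorphism $\Kaz_j$ between the Hecke algebras of level $m$ of $G(X)$ and $G(F_j)$.

\begin{lem}\label{lem kaz}
We have $\Kaz_j(f)\to f$ for every $f$ of level $m$. For large $j$, the isomorphism $\Kaz_j$ commutes with $\theta$.
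\end{lem}
\begin{proof}
The first claim is Lemma \ref{lem functions}(a), as we may take $k_j\to k$ and $k_j'\to k'$. So $\theta(\Kaz_jf)$ and $\Kaz_j(\theta f)$ both tend to $\theta f$, and they agree for large $j$. It remains to recall that the Hecke algebra is finitely generated \cite{Be}.
\end{proof}

For $r_j>l$, Deligne \cite{De} attaches to (\ref{eq trunc}) an isomorphism $W_X/W_X^l\cong W_{F_j}/W_{F_j}^l$, up to inner automorphisms. The superscripts denote upper ramification groups. For $\GL_n$ we use the following facts; see \cite[Theorem 1.3 and Proposition 1.4]{ABPS} and also \cite{Ga}.
\begin{enumerate}[(C1)]
\item Let $l>2^{n-1}m$. The parameter of an irreducible representation with nonzero fixed vectors of level $m$ is trivial on the $l$-th ramification group. On such representations, Kazhdan's transfer corresponds under $\rec$ to Deligne's isomorphism.
\item The map $\rec$ preserves the depth of supercuspidal representations. Consequently $W_F/W_F^l$ has only finitely many irreducible representations of each dimension, up to unramified twist.
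\end{enumerate}

\subsection{Base change of infinite degree}
Apart from the treatment of $I_\theta$, the next proposition is essentially Takata's description of the lift \cite{Ta}. We include a proof which covers both characteristics.

\begin{prop}\label{prop transfer}
Let $G=\GL_n$, and let $\pi$ and $\Pi$ be as in (\ref{eq def Pi}). Then $\Pi$ is $\theta$-stable. If $f_j\to f$, then $\tr(\Pi(f)I_\theta)=\tr(\pi_j(f_j)I_\theta)$ for large $j$.
\end{prop}
\begin{proof}
Choose $m$ larger than the conductor of $\Pi$ and such that $f$ has level $m$. The parameter of $\pi$ is trivial on some $W_F^u$, and $W_{F_j}\cap W_F^u=W_{F_j}^{\psi_{F_j/F}(u)}$. By (\ref{eq herbrand}) we can fix $l>2^{n-1}m$ such that the parameter of $\pi_j$ is trivial on $W_{F_j}^l$ for all $j$.

We claim that for $i_j\geq3l+2$, Deligne's isomorphism is induced by the inclusion $W_X\subset W_{F_j}$. Let $L/F_j$ be a finite Galois extension with $\Gal(L/F_j)^l=1$ and ramification index $e$. It is linearly disjoint from $F_\infty$. The smallest break of $LF_\infty/L$ is $\psi_{L/F_j}(i_j)\geq e(i_j-l)\geq 2e(l+1)$. Let $X_L$ be the field of norms of $LF_\infty/L$. This is the extension of $X$ which corresponds to $LF_\infty/F_\infty$ \cite[\S3]{Wi83}. The analogue of (\ref{eq trunc}) for $L$ is a Galois equivariant isomorphism $\OO_{X_L}/\p_X^{l+1}\OO_{X_L}\cong\OO_L/\p_j^{l+1}\OO_L$, and it extends the one for $F_j$. So $L$ and $X_L$ correspond under Deligne's equivalence, which proves the claim.

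By (C1), for large $j$ the simple modules $\Pi^{G[m]}$ and $\pi_j^{G_j[m]}$ correspond under $\Kaz_j$. By Lemma \ref{lem kaz}, $\Pi$ is $\theta$-stable, and by Schur's lemma the two operators $I_\theta$ on this module agree up to a scalar. For $c\leq m$, the map $\Kaz_j$ matches the idempotents of the groups $K^{\mathrm{mir}}(c)$, so it matches the lines of newvectors. The scalar is therefore $1$ by Lemma \ref{lem newvector}. Finally $f_j=\Kaz_j(f)$ for large $j$.
\end{proof}

\section{Proof in the Regular Case}\label{sec regular}
In \S\S\ref{sec regular}--\ref{sec Qp} we take $G=\GL_n$.

\subsection{The character identity and descent}
\begin{proof}[Proof of Theorem \ref{main thm}(a)]
The function $\Theta_\pi$ is locally constant on the regular part of $\cc(F)$. So (\ref{eq main}) follows from Proposition \ref{prop transfer}, the identity (\ref{eq finite}) and Corollary \ref{cor pullback}.

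Now let $\Pi$ be any $\theta$-stable tempered representation. The correspondence $\rec_X$ is compatible with automorphisms of $X$, and $\theta$ acts on $W_X$ through conjugation by a lift in $W_F$. Hence the parameter of $\Pi$ is stable under conjugation by $\theta$. It suffices to show that each irreducible unitary representation $\rho$ of $W_X$ has a finite $\Gamma$-orbit, whose sum extends to $W_F$.

Choose an open subgroup $U$ of the inertia group of $F$, normal in $W_F$, such that $\rho$ is trivial on $W_X\cap U$. Then $W_XU=W_{F_j}$ for some $j$, and $\rho$ extends uniquely to a representation of $W_{F_j}/U$. The stabilizer of $\rho$ is thus some $W_{F_i}$ with $i\leq j$, and it stabilizes the extension. As $F_j/F_i$ is cyclic, $\rho$ extends further to $W_{F_i}$. Inducing to $W_F$ gives the required representation.
\end{proof}

\subsection{Uniqueness}
From now on $F$ is $p$-adic. Following the idea behind Labesse's elementary functions \cite{La90}, we test the identity at strongly contracting elements, where characters are computed by Jacquet modules.

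\begin{proof}[Proof of Theorem \ref{main thm}(b)]
Let $\Pi'$ be another such representation. By part (a) it is the lift of a tempered $\pi'$, and $\Theta_{\pi'}=\alpha\Theta_\pi$ at the regular points of the image of $\NN$, with $\alpha\neq0$. Choose a standard parabolic subgroup $P=MU$, minimal among those for which one of the Jacquet modules $\pi_U$, $\pi'_U$ is nonzero. All constituents of both modules are then supercuspidal. Write $M=\prod_{a=1}^r\GL_{n_a}$.

Let $x=(x_a)\in M(F)$, where each $x_a$ is regular elliptic and $\det x_a\in\UU$. Let $z$ be a central element of $M(F)$ which strictly contracts $U$ and whose diagonal entries are powers of $t^{(0)}$. For large $s$, the element $z^sx$ is regular in $G$. By Theorem \ref{thm norm}(b), its characteristic polynomial is in the image of $\NN$. Casselman's theorem \cite{Ca} says that $\Theta_\pi(z^sx)=\Theta_{\pi_U}(z^sx)$ for large $s$, and likewise for $\pi'$. Hence
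\[
\Theta_{\pi'_U}(z^sx)=\alpha\,\Theta_{\pi_U}(z^sx)\qquad\text{for large }s.
\]
Both sides are linear combinations of exponential functions of $s$, so the equality holds for $s=0$.

Let $D_a$ be a central division algebra of degree $n_a$ over $F$. Put $\Delta=\prod D_a^\times$, and let $\Delta^0$ be the subgroup where all reduced norms lie in $\UU$. The Jacquet--Langlands correspondence \cite{DKV} carries the semisimplifications of $\pi_U$ and $\pi'_U$ to finite-dimensional representations $\tau$ and $\tau'$ of $\Delta$. Regular elements are dense in $\Delta^0$, so $\tr\tau'=\alpha\tr\tau$ on $\Delta^0$. Thus both are nonzero, and they have constituents $\tau_1,\tau_1'$ with $\mathrm{Hom}_{\Delta^0}(\tau_1,\tau_1')\neq0$. This space is a smooth representation of the abelian group $\Delta/\Delta^0=\Gamma^r$. An eigenvector shows that $\tau_1'$ is a twist of $\tau_1$ by a character of $\Gamma^r$.

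So the cuspidal supports of $\pi$ and $\pi'$ agree after each factor is twisted by a character of $\Gamma$. These characters are trivial on $W_X$. Hence $\Pi$ and $\Pi'$ have the same cuspidal support. Being tempered, they are isomorphic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor llc}]
A tempered parameter $\phi$ is determined by the semisimple representation $\phi^{\mathrm{ss}}(w)=\phi(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2}))$ of $W_F$. Let $w\in W_F$ have image $\varpi^du\in F^\times$, where $\varpi$ is a uniformizer, $u\in\OO_0^\times$ and $d\neq0$. Choose a nonzero continuous homomorphism $\ell:\OO_0^\times\to\Z_p$. The homomorphism $\varpi^ay\mapsto d\,\ell(y)-a\,\ell(u)$, for $y\in\OO_0^\times$, defines a ramified $\Z_p$-extension with $w\in W_X$. So the restrictions of $\phi$ determine $\tr\phi^{\mathrm{ss}}(w)$ for all $w$ outside the inertia group. If $w$ is in the inertia group and $\Phi$ is a Frobenius element, then $\tr\phi^{\mathrm{ss}}(w\Phi^s)$ is a linear combination of exponential functions of $s$. Its values for $s\geq1$ determine its value at $s=0$.
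\end{proof}

\section{Reduction Steps}\label{sec reduction}
The function $\Theta_\pi$ is unbounded near the singular set, so Corollary \ref{cor pullback} does not apply there. We will replace it by locally constant functions attached to Levi subgroups.

\subsection{Characters as sums of induced functions}
Let $P$ be a standard parabolic subgroup with Levi quotient $M$. For $\mathbf Q=(Q_1,\dots,Q_r)\in\cc_M(F)$ put
\[
J(\mathbf Q)=\prod_{a<b}\ \prod_{Q_a(x)=0,\ Q_b(y)=0}|1-y/x|_F .
\]
For a locally constant function $h$ on $\cc_M(F)$ and a regular $Q\in\cc(F)$, define
\[
I_P(h)(Q)=\sum_{Q_1\cdots Q_r=Q}h(\mathbf Q)\,J(\mathbf Q)^{-1}.
\]
This is a locally constant function on the regular set.

\begin{lem}\label{lem induced}
There are locally constant functions $h_P$ on the whole of $\cc_M(F)$, one for each standard $P$, such that $\Theta_\pi=\sum_PI_P(h_P)$.
\end{lem}
\begin{proof}
Multiplying $I_P(h)$ by a locally constant function on $\cc(F)$ amounts to multiplying $h$ by its pullback. It is therefore enough to prove the lemma near a given $Q^0\in\cc(F)$. Write $Q^0=\prod_i S_i^{m_i}$ with distinct irreducible $S_i$. Let $s_i$ be a root of $S_i$ and put $L_i=F(s_i)$. Let $s\in G(F)$ be semisimple with characteristic polynomial $Q^0$. Its centralizer is $\prod\GL_{m_i}(L_i)$.

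By Hensel's lemma, each $Q$ near $Q^0$ is uniquely of the form $\prod_i N_{L_i/F}R_i$, with $R_i\in L_i[T]$ near $(T-s_i)^{m_i}$. The factors of $Q$ over $F$ correspond to the tuples of factors of the $R_i$ over $L_i$. The $R_i$ are the characteristic polynomials of the components of $s\exp Y$, for some small $Y$ in the Lie algebra of the centralizer.

By Harish-Chandra's local character expansion \cite[Theorem 16.2]{HC}, $\Theta_\pi(s\exp Y)$ is, for small regular $Y$, a linear combination of Fourier transforms of nilpotent orbital integrals on this Lie algebra. By Howe \cite{Ho}, each of these is a multiple of the function parabolically induced from the constant function $1$ on a Levi subalgebra. In terms of the $R_i$, such a function is a multiple of
\begin{equation}\label{eq howe}
\prod_i\ \sum_{R_i=R_{i1}R_{i2}\cdots}\ \prod_{a<b}|\mathrm{Res}(R_{ia},R_{ib})|_{L_i}^{-1},
\end{equation}
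where the degrees $m_{ia}$ of the $R_{ia}$ are fixed.

Let $P$ have blocks of sizes $m_{ia}[L_i:F]$, and let $V$ be a small compact open neighborhood of $(S_i^{m_{ia}})_{i,a}$ in $\cc_M(F)$. For $Q$ near $Q^0$, the factorizations of $Q$ which lie in $V$ are those given by $Q_{ia}=N_{L_i/F}R_{ia}$. In $J(\mathbf Q)$, the pairs $x,y$ lying near two different roots of $Q^0$ contribute a constant. The other pairs contribute a constant times $\prod_i\prod_{a<b}|\mathrm{Res}(R_{ia},R_{ib})|_{L_i}$. Thus (\ref{eq howe}) is a multiple of $I_P(1_V)$ near $Q^0$.
\end{proof}

\subsection{Descent to parabolic subgroups}
For a function $f$ on $G(X)$ put $f^K(\delta)=\int_Kf(k\delta\theta(k)^{-1})\,dk$, and use the same notation over $F_j$. On functions of level $m$ this is an average over $K/G[m]$. Hence $f_j\to f$ implies $f_j^K\to f^K$, and the same holds for the restrictions to $P$. The following lemma is a twisted form of van Dijk's formula \cite{vD}.

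\begin{lem}\label{lem descent}
For $f\in C_c^\infty(G(F_j))$ and $h$ locally constant on $\cc_M(F)$, we have
\[
\int_{G(F_j)}f(\delta)\,I_P(h)(\NN_j\delta)\,d\delta=\int_{P(F_j)}f^K(b)\,h(\NN_j^Mb)\,db .
\]
The same formula holds over $X$ if $f$ is supported in $G(X)^{\reg}$.
\end{lem}
\begin{proof}
The discriminant of $\NN_j$ is a nonzero polynomial over $F$ on $G(F_j)$ and on $P(F_j)$, so we may ignore singular elements. Consider the $F$-analytic manifold of pairs consisting of an element $\delta$ and a $\delta\theta$-stable flag of type $P$. By \S\ref{sec image}, its fiber over a regular $\delta$ is the set of factorizations which occur in $I_P(h)(\NN_j\delta)$.

Let $\bar U$ be the unipotent radical opposite to $P$. The manifold is a finite disjoint union of charts $(u,b)\mapsto ku\,b\,\theta(ku)^{-1}$, where $u\in\bar U(F_j)\cap G_j[1]$, $b\in P(F_j)$, and $k$ runs over $K_j/G_j[1]P(\OO_j)$. Trivialize tangent spaces by right translation. For $k=1$, the derivative at $(1,b)$ is $(Y,Z)\mapsto Y+Z-\mathrm{Ad}(b)\theta(Y)$. Its modulus is
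\[
|{\det}_F(1-\mathrm{Ad}(b)\theta)|_F=|{\det}_{F_j}(1-\mathrm{Ad}(N_jb))|_F=J(\NN_j^Mb),
\]
where the determinants are taken on $(\mathrm{Lie}\,G/\mathrm{Lie}\,P)(F_j)$. By $K_j$-equivariance the modulus is the same at all $k$ and $u$. Our Haar measures are compatible, because $[K_j:G_j[1]]$ is the number of charts times $[P(\OO_j):P_j[1]]$. The change of variables formula now gives the identity, first for $|f|$ and $|h|$ and then in general. The last assertion follows by applying Corollary \ref{cor pullback} to both sides.
\end{proof}

\begin{prop}\label{prop distribution}
For every $p$-adic $F$ and every $f\in C_c^\infty(G(X))$, we have
\[
\tr(\Pi(f)I_\theta)=\sum_P\int_{P(X)}f^K(b)\,h_P(\NN^Mb)\,db .
\]
\end{prop}
\begin{proof}
Choose $f_j\to f$. By (\ref{eq finite}) and Lemmas \ref{lem induced} and \ref{lem descent}, the formula holds for $\pi_j$ and $f_j$. Apply Proposition \ref{prop transfer} on the left and Corollary \ref{cor pullback} on the right.
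\end{proof}

\subsection{Summary of the reduction}
Let $Z_P\subset P(X)$ be the closed set of elements $b$ for which the polynomial $\NN b$ is not regular. We allow $P=G$.

\begin{con}\label{con reduction}
Theorem \ref{main thm}(c) holds if $Z_P$ has measure zero in $P(X)$ for every standard $P$.
\end{con}
\begin{proof}
Let $e_R$ be the characteristic function of the set of $\delta\in G(X)$ for which the discriminant of $\NN\delta$ has valuation less than $R$. It is locally constant and invariant under $\theta$-conjugation. By Lemmas \ref{lem induced} and \ref{lem descent},
\[
\int_{G(X)}|f|\,e_R\,|\Theta_\pi\circ\NN|\leq\sum_P\int_{P(X)}|f|^K\,|h_P\circ\NN^M| .
\]
The right side does not depend on $R$, so $f\cdot(\Theta_\pi\circ\NN)$ is integrable. The identity (\ref{eq main}) is known for $fe_R$. As $R\to\infty$, its right side converges to the one for $f$ by dominated convergence. So does its left side, by Proposition \ref{prop distribution}, because $e_R\to1$ almost everywhere on each $P(X)$.
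\end{proof}

\section{The Singular Set}\label{sec singular}
\subsection{Measures on a division algebra}
Let $D$ be a central division algebra of degree $n$ over $F$. The reduced characteristic polynomial is a proper map $D^\times\to\cc(F)$. Its nonempty fibers are the conjugacy classes, and its image contains all irreducible polynomials.

Let $f_j\geq0$ be a function in $C_c^\infty(G(F_j))$ whose support consists of irreducible elements. By \S\ref{sec image}, the polynomial $\NN_j\delta$ is irreducible for almost all $\delta$ in the support. Hence there is a unique conjugation invariant measure $\mu(f_j)$ on $D^\times$ which has the same image in $\cc(F)$ as $f_j\,d\delta$. It has compact support.

\begin{prop}\label{prop invariance}
For each $m$ there is an open subgroup $D'$ of $\SL_1(D)$, normal in $D^\times$ and \textbf{independent of $j$}, such that $\mu(f_j)$ is invariant under translation by $D'$ for all such $f_j$ of level $m$.
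\end{prop}
\begin{proof}
Let $\tau$ be an irreducible unitary representation of $D^\times$. Let $\sigma$ be the corresponding discrete series representation of $G(F)$. Its parameter is the tensor product of an irreducible representation $\rho$ of $W_F$ and a representation of $\SL_2(\C)$. By \cite{DKV} and (\ref{eq finite}),
\[
\int_{D^\times}\tr\tau\ d\mu(f_j)=(-1)^{n-1}\tr(\sigma_j(f_j)I_\theta).
\]
Suppose that this is nonzero. Then $\sigma_j$ has nonzero fixed vectors of level $m$. Fix $l$ as in (C1). Then $\rho$ is trivial on $W_{F_j}^l$, which contains $W_{F_j}\cap W_F^l$. The latter group contains $[W_F,W_F^l]$, since $F_j/F$ is abelian. By Schur's lemma, $W_F^l$ acts in $\rho$ by a character of its image in $\Gal(F_j/F)$. Extend it to a character $\eta$ of $\Gal(F_j/F)$. Then $\rho\otimes\eta^{-1}$ is trivial on $W_F^l$.

By (C2), there is thus a finite list of representations of $D^\times$, depending only on $m$, such that $\tau$ is a twist of one of them by a character of the reduced norm. Let $D'$ be the intersection of their kernels with $\SL_1(D)$. Then $\mu(f_j)$ and its average over $D'$ have the same integral against every $\tr\tau$. Both measures are conjugation invariant and compactly supported, so they are equal.
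\end{proof}

\subsection{End of the proof for \texorpdfstring{$F\neq\Q_p$}{F different from Qp}}
By Conclusion \ref{con reduction}, the next proposition gives Theorem \ref{main thm}(c).

\begin{prop}\label{prop null}
If $F\neq\Q_p$, then $Z_P$ has measure zero in $P(X)$ for every standard $P$.
\end{prop}
\begin{proof}
We use induction on $n$. For $n=1$ the set is empty.

(1) \textit{Proper parabolic subgroups.} By induction, for almost every $b\in P(X)$ each diagonal block has regular norm. We must show that these norms are almost always pairwise coprime. Fix $b$, and multiply its blocks by scalars $z_a\in\OO_X^\times$. The norms of two blocks $a\neq a'$ can then have a common root only if $(z_a/z_{a'})^{(0)}$ lies in a certain finite set. The homomorphism $z\mapsto z^{(0)}$ maps $\OO_X^\times$ onto $\OO_0^\times\cap\UU$. This group is infinite, since $\OO_0^\times$ has dimension $[F:\Q_p]\geq2$ and $\Gamma$ has dimension $1$. Hence the fibers of the homomorphism have measure zero, and Fubini's theorem gives the claim.

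(2) \textit{Reducible elements of $Z_G$.} These have the form $kb\theta(k)^{-1}$ with $k\in K$, $b\in Z_P$ and $P\neq G$. It suffices to let $b$ range over a compact set $S\subset Z_P$ which is stable under $\theta$-conjugation by $P(\OO_X)$. Let $q$ be the cardinality of the residue field of $X$, and let $n_l$ be the number of cosets $P[l]b$ which meet $S$. By (1) we have $n_lq^{-l\dim P}\to0$. The group $K$ is a union of $O(q^{l\dim G/P})$ sets $G[l]kP(\OO_X)$. So the elements in question are covered by $O(n_lq^{l\dim G/P})$ double cosets of $G[l]$. These lie in a fixed compact set, so each has volume $O(q^{-l\dim G})$. The total volume tends to $0$.

(3) \textit{Irreducible elements of $Z_G$.} Let $\delta\in G(X)$ be irreducible and choose $\delta_j\to\delta$. There is an $m$ such that $C_j=G_j[m]\delta_jG_j[m]$ consists of irreducible elements for all large $j$. Otherwise we would find a proper $P$ and a sequence $k_jb_j\theta(k_j)^{-1}\to\delta$ with $k_j\in K_j$ and $b_j\in P(F_j)$, and a convergent subsequence of the $k_j$ would show that $\delta$ is reducible. Put $C=G[m]\delta G[m]$. It is enough to show that $C\cap Z_G$ has measure zero.

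Let $h_R$ be the characteristic function of the set of polynomials whose discriminant has valuation at least $R$. We also regard it as a function on $D^\times$. Put $\mu_j=\mu(1_{C_j})$, and give $D'$ volume $1$. By Corollary \ref{cor pullback} and Proposition \ref{prop invariance}, for each $R$ and large $j$ we have
\[
\vol(C\cap Z_G)\leq\int_Ch_R\circ\NN=\int_{D^\times}h_R\,d\mu_j=\int_{D^\times}\Bigl(\int_{D'}h_R(xy)\,dy\Bigr)d\mu_j(x).
\]
The $\mu_j$ have mass $\vol(C)$. They are supported in one compact set, on which the reduced norm has the valuation of $(\det\delta)^{(0)}$. The inner integral is a continuous function of $x$. It decreases to $0$ as $R\to\infty$, because the discriminant of $xy$ is a nonzero polynomial in $y$ on the connected group $\SL_1(D)$. By Dini's theorem the convergence is uniform on compact sets. Hence $\vol(C\cap Z_G)=0$.
\end{proof}

\subsection{The fibers of the norm map}
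Here $F$ is any $p$-adic field.

\begin{lem}\label{lem fibers}
Let $\delta,\delta'\in G(X)$ have the same norm $Q$, and assume that $Q$ is irreducible. Then for every $m$, some element of $C=G[m]\delta G[m]$ is $\theta$-conjugate to an element of $C'=G[m]\delta'G[m]$.
\end{lem}
\begin{proof}
We may increase $m$ so that $\NN(C)$ consists of irreducible polynomials. Choose $\delta_j\to\delta$ and $\delta_j'\to\delta'$. By rescaling one column we can arrange that $\det\delta_j=(\det\delta)^{(j)}$ and $\det\delta'_j=(\det\delta')^{(j)}$. Let $C_j$ and $C_j'$ be their double cosets of level $m$. For large $j$, the set $\NN_j(C_j)$ also consists of irreducible polynomials.

The polynomials $\NN_j\delta_j$ and $\NN_j\delta_j'$ tend to $Q$ and have the same constant term as $Q$. Let $x\in D^\times$ be a root of $Q$. For large $j$ they have roots $x_j,x_j'\in F(x)$ which tend to $x$. Then $x_j^{-1}x_j'$ has reduced norm $1$ and tends to $1$, so it lies in $D'$ for large $j$. The support of $\mu(1_{C_j})$ is the preimage of $\NN_j(C_j)$, and by Proposition \ref{prop invariance} it is stable under $D'$. Hence $\NN_j\delta_j'\in\NN_j(C_j)$.

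Two elements of $G(F_j)$ with the same regular norm are $\theta$-conjugate \cite[Ch.~1, Lemma 1.1]{AC}. So there is a double coset $B_j$ of $G_j[m]$ such that $C_j\theta(B_j)$ meets $B_jC_j'$. This says that two products in the Hecke algebra involve a common basis element. Fix a large $j$ and apply $\Kaz_j^{-1}$. By Lemma \ref{lem kaz} we obtain $g\in G(X)$ such that $C\theta(g)G[m]$ meets $G[m]gC'$. As $C$ and $C'$ are bi-invariant, $g^{-1}C\theta(g)$ meets $C'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm norm}(c)]
Let $\Psi$ be a continuous invariant function on $G(X)^{\reg}$, and let $\NN\delta=Q_1\cdots Q_r$ with irreducible $Q_a$. Choose $b$ as in Lemma \ref{lem flag}. Let $z_s$ be the block scalar matrix whose $a$-th block is $t^{(r-a)s!}$. Since $\theta(t)/t$ is a unit, $(\theta(t)/t)^{s!}\to1$. Hence $z_sb\theta(z_s)^{-1}$ converges to the block diagonal part $b_0$ of $b$, and $\Psi(\delta)=\Psi(b_0)$. If $\NN\delta'=\NN\delta$, we obtain $b_0'$ in the same way. Lemma \ref{lem fibers}, applied to each block, gives $\theta$-conjugate elements arbitrarily close to $b_0$ and $b_0'$. Thus $\Psi(b_0)=\Psi(b_0')$.
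\end{proof}

\section{The Case \texorpdfstring{$F=\Q_p$}{F=Qp}}\label{sec Qp}
\subsection{Approximate solutions of a difference equation}
\begin{lem}\label{lem solutions}
Let $u\in\OO_X^\times$ satisfy $u^{(0)}=1$. The number of $y\in\p_X^l/\p_X^{2l}$ with $u\theta(y)=y$ tends to infinity with $l$, uniformly in $u$.
\end{lem}
\begin{proof}
For a finite abelian group $V$ with an action of $\theta$, we have $|V^\theta|=|V/(\theta-1)V|$. So this number does not increase when we pass to a subgroup or to a quotient.

We first show that $|(\OO_X/\p_X^s)^\theta|$ is unbounded. If not, the groups of coinvariants of $(\OO_X/\p_X^s)^\times$ have bounded order. Then some power $(\theta(t)/t)^c$ with $c\geq1$ is trivial in all of them. By compactness it equals $\theta(w)/w$ for a unit $w$, and $x=t^c/w$ is fixed by $\theta$. Now $x^{(j)}\in F$ and $v_j(x^{(j)})=c$ for all large $j$. This is impossible, as the ramification index of $F_j/F$ is unbounded.

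Given $l$, choose $j$ with $r_j\geq l$. Hilbert's Theorem 90 for $u^{(j)}$, together with (\ref{eq trunc}), gives $z\in X^\times$ with $u\equiv\theta(z)/z\bmod\p_X^l$. Put $a=v(z)$. Multiplication by $z$ identifies the solutions with $V^\theta$, where $V=\p_X^{a+l}/\p_X^{a+2l}$. Fix $s$, put $e=|(\OO_X/\p_X^s)^\times|$, and suppose that $l\geq e+s$. Then $V$ has a subquotient $\p_X^d/\p_X^{d+s}$ with $e\mid d$. As $\theta(t^d)/t^d\equiv1\bmod\p_X^s$, this subquotient is equivariantly isomorphic to $\OO_X/\p_X^s$. Hence $|V^\theta|\geq|(\OO_X/\p_X^s)^\theta|$.
\end{proof}

\subsection{Failure of local integrability}
\begin{proof}[Proof of Theorem \ref{main thm}(d)]
Let $B$ be the upper triangular Borel subgroup. By \cite{vD} we have $\Theta_\pi=I_B(h)$, where $h(x_1,\dots,x_n)=\prod_{a<b}|x_b/x_a|^{1/2}$. By Proposition \ref{prop distribution}, the twisted character of $\Pi$ is the positive measure
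\[
f\longmapsto\int_{B(X)}f^K(b)\,h(\NN^Mb)\,db .
\]
Since $F=\Q_p$, the group $\OO_0^\times\cap\UU$ is finite. So there is an $m$ such that $u^{(0)}=1$ for all $u\in1+\p_X^m$. The compact set
\[
S=\{kb\theta(k)^{-1}:k\in K,\ b\in B[m]\}\subset K
\]
has mass at least $\vol B[m]>0$ for this measure. We show that its Haar measure is zero.

For $\delta\in K$, let $n_l(\delta)$ be the number of fixed points of $\delta\theta$ on the set of full flags in $(\OO_X/\p_X^{2l})^n$. It is invariant under $\theta$-conjugation by $K$. Since $K$ acts transitively on the flags, $\int_Kn_l(\delta)\,d\delta=1$.

Let $b\in B[m]$ and $y\in\p_X^l/\p_X^{2l}$. Replace the line of the standard flag by the line spanned by $(1,y,0,\dots,0)$. The operator $b\theta$ sends this vector to $(b_{11}+b_{12}\theta(y),\,b_{22}\theta(y),0,\dots,0)$. So the new flag is fixed exactly when $(b_{22}/b_{11})\theta(y)=y$. By Lemma \ref{lem solutions}, $\min_Sn_l\to\infty$. Therefore $\vol(S)\leq(\min_Sn_l)^{-1}\to0$.
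\end{proof}

\section{Simply Connected Groups}\label{sec general}
In this section $F$ is $p$-adic and $G$ is split, semisimple and simply connected.

\subsection{The elliptic inner product}\label{sec EP}
Let $\cc^{\mathrm{ell}}\subset\cc(F)$ be the open set of images of regular elliptic elements of $G(F)$. We call $\delta\in G(F_j)$ \textit{elliptic} if $\NN_j\delta\in\cc^{\mathrm{ell}}$. Its twisted centralizer is then compact. The Weyl integration formula gives a measure $\nu_j$ on the elliptic $\theta$-conjugacy classes such that
\[
\int_{G(F_j)} f(\delta)\,d\delta=\int\Bigl(\int_{G(F_j)}f(g^{-1}\delta\theta(g))\,dg\Bigr)d\nu_j(\delta)
\]
for $f$ supported on the elliptic set. We write $(\ ,\ )_j$ and $\|\cdot\|_j$ for the inner product and the norm of $L^2(\nu_j)$. We need two known results.

The first is that twisted characters of irreducible representations lie in $L^2(\nu_j)$, and are orthogonal if the representations belong to different Bernstein components. Indeed, properly induced twisted characters vanish on the elliptic set. Modulo these, the Langlands classification expresses a twisted character through elliptic tempered ones in the same component. For the latter we have the orthogonality relations of \cite[\S7.3]{Wa}. Whether an irreducible representation has nonzero $G_j[m]$-fixed vectors depends only on its component \cite[\S3.9]{Be}. Hence
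\begin{equation}\label{eq orth}
(\tilde\Theta_j^{>m},\tilde\Theta_j^{\leq m})_j=0 .
\end{equation}

The second concerns Kottwitz's Euler--Poincar\'e function \cite{Ko88},
\[
\EP_j=\sum_{\sigma}(-1)^{\dim\sigma}\vol(G_{j,\sigma})^{-1}1_{G_{j,\sigma}} .
\]
Here $\sigma$ runs over the faces of the standard alcove, and $G_{j,\sigma}\subset G(F_j)$ is the parahoric subgroup fixing $\sigma$. For elliptic $\delta$, the integral $\int\EP_j(g^{-1}\delta\theta(g))\,dg$ is the Euler characteristic of the fixed point set of $\delta\theta$ in the building, which is $1$. Moreover, $\EP_j$ and a constant multiple of $\EP_0$ have matching stable orbital integrals; see \cite[\S8]{BLS} and \cite[\S3.9]{La99}. By the Weyl integration formula, the images of $\EP_j\,d\delta$ and $\EP_0\,dg$ in $\cc(F)$ are proportional. Both have total mass $\sum(-1)^{\dim\sigma}=1$, so they are equal. Restricting to $\cc^{\mathrm{ell}}$, we see that $\nu_j$ and $\nu_0$ have the same image there. That is,
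\begin{equation}\label{eq isometry}
\|h\circ\NN_j\|_j=\|h\|_0\qquad\text{for every measurable function $h$ on }\cc^{\mathrm{ell}} .
\end{equation}

\subsection{End of Proof}
\begin{proof}[Proof of Theorem \ref{thm general}]
The equality of norms in (a) is (\ref{eq isometry}). Given $\epsilon>0$, choose $h\in C_c^\infty(\cc^{\mathrm{ell}})$ with $\|\Theta-h\|_0\leq\epsilon$, and put
\[
\phi_j=\EP_j\cdot(\bar h\circ\NN_j).
\]
The groups $G_{j,\sigma}$ contain $G_j[1]$. They are bounded uniformly in $j$, being unions of Iwahori double cosets indexed by a fixed finite subset of the affine Weyl group. By Proposition \ref{prop equicontinuity}, there is an $m_0$ such that $\phi_j$ has level $m_0$ for \textbf{all} $j$.

Let $m\geq m_0$. Then $\phi_j$ acts by zero in every representation which occurs in $\tilde\Theta_j^{>m}$, so
\[
(\tilde\Theta_j^{>m},h\circ\NN_j)_j=\tilde\Theta_j^{>m}(\phi_j)=0 .
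\]
Combining this with (\ref{eq orth}) and (\ref{eq isometry}), we get
\[
\|\tilde\Theta_j^{>m}\|_j^2=(\tilde\Theta_j^{>m},\Theta\circ\NN_j)_j=(\tilde\Theta_j^{>m},(\Theta-h)\circ\NN_j)_j\leq\epsilon\,\|\tilde\Theta_j^{>m}\|_j .
\]
Thus $\|\tilde\Theta_j^{>m}\|_j\leq\epsilon$ for all $j$, which proves (a).

For (b), by Lemma \ref{lem kaz} the isomorphism $\Kaz_j$ commutes with $\theta$ for large $j$. So it transports the representations in $\tilde\Theta_j^{\leq m}$, together with their operators $I_\theta$, to $G(X)$. This defines $\Xi_j$. For $f$ of level $m$ we have $\Xi_j(f)=\tilde\Theta_j^{\leq m}(\Kaz_jf)=\tilde\Theta_j(\Kaz_jf)$. If $f$ is supported in $G(X)^{\reg}$, Corollary \ref{cor pullback} shows that this equals $\int f\cdot(\Theta\circ\NN)$ for large $j$.
\end{proof}

\begin{thebibliography}{ABPS}
\bibitem[AC]{AC} J. Arthur and L. Clozel, \textit{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. 120, Princeton Univ. Press, 1989.
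\bibitem[ABPS]{ABPS} A.-M. Aubert, P. Baum, R. Plymen and M. Solleveld, \textit{The local Langlands correspondence for inner forms of $\SL_n$}, Res. Math. Sci. 3 (2016). Numbering as in arXiv:1305.2638.
\bibitem[Be]{Be} J. Bernstein (r\'edig\'e par P. Deligne), \textit{Le ``centre'' de Bernstein}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.
\bibitem[BLS]{BLS} A. Borel, J.-P. Labesse and J. Schwermer, \textit{On the cuspidal cohomology of $S$-arithmetic subgroups of reductive groups over number fields}, Compositio Math. 102 (1996).
\bibitem[Ca]{Ca} W. Casselman, \textit{Characters and Jacquet modules}, Math. Ann. 230 (1977).
\bibitem[Cl]{Cl} L. Clozel, \textit{Characters of non-connected, reductive $p$-adic groups}, Canad. J. Math. 39 (1987).
\bibitem[De]{De} P. Deligne, \textit{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.
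\bibitem[DKV]{DKV} P. Deligne, D. Kazhdan and M.-F. Vign\'eras, \textit{Repr\'esentations des alg\`ebres centrales simples $p$-adiques}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.
\bibitem[Ga]{Ga} R. Ganapathy, \textit{The local Langlands correspondence for $\mathrm{GSp}_4$ over local function fields}, Amer. J. Math. 137 (2015).
\bibitem[HC]{HC} Harish-Chandra, \textit{Admissible invariant distributions on reductive $p$-adic groups}, notes by S. DeBacker and P. Sally, Univ. Lecture Ser. 16, Amer. Math. Soc., 1999.
\bibitem[HT]{HT} M. Harris and R. Taylor, \textit{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Stud. 151, Princeton Univ. Press, 2001.
\bibitem[He88]{He88} G. Henniart, \textit{La conjecture de Langlands locale num\'erique pour $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988).
\bibitem[He00]{He00} G. Henniart, \textit{Une preuve simple des conjectures de Langlands pour $\GL(n)$ sur un corps $p$-adique}, Invent. Math. 139 (2000).
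\bibitem[He01]{He01} G. Henniart, \textit{Sur la conjecture de Langlands locale pour $\GL_n$}, J. Th\'eor. Nombres Bordeaux 13 (2001).
\bibitem[HL]{HL} G. Henniart and B. Lemaire, \textit{Changement de base et induction automorphe pour $\GL_n$ en caract\'eristique non nulle}, M\'em. Soc. Math. Fr. 124 (2011).
\bibitem[Ho]{Ho} R. Howe, \textit{The Fourier transform and germs of characters (case of $\GL_n$ over a $p$-adic field)}, Math. Ann. 208 (1974).
\bibitem[JPSS]{JPSS} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \textit{Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. 256 (1981); correction by H. Jacquet, Pacific J. Math. 260 (2012).
\bibitem[Ka]{Ka} D. Kazhdan, \textit{Representations of groups over close local fields}, J. Analyse Math. 47 (1986).
\bibitem[Ko82]{Ko82} R. Kottwitz, \textit{Rational conjugacy classes in reductive groups}, Duke Math. J. 49 (1982).
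\bibitem[Ko88]{Ko88} R. Kottwitz, \textit{Tamagawa numbers}, Ann. of Math. 127 (1988).
\bibitem[La90]{La90} J.-P. Labesse, \textit{Fonctions \'el\'ementaires et lemme fondamental pour le changement de base stable}, Duke Math. J. 61 (1990).
\bibitem[La99]{La99} J.-P. Labesse, \textit{Cohomologie, stabilisation et changement de base}, Ast\'erisque 257 (1999).
\bibitem[Lan]{Lan} R. Langlands, \textit{Base change for $\GL(2)$}, Ann. of Math. Stud. 96, Princeton Univ. Press, 1980.
\bibitem[LRS]{LRS} G. Laumon, M. Rapoport and U. Stuhler, \textit{$\mathcal D$-elliptic sheaves and the Langlands correspondence}, Invent. Math. 113 (1993).
\bibitem[MW]{MW} C. M{\oe}glin and J.-L. Waldspurger, \textit{Stabilisation de la formule des traces tordue}, Vol. 2, Progr. Math. 317, Birkh\"auser, 2016.
\bibitem[Se]{Se} J.-P. Serre, \textit{Local fields}, Grad. Texts in Math. 67, Springer, 1979.
\bibitem[Sh]{Sh} T. Shintani, \textit{On liftings of holomorphic cusp forms}, Proc. Sympos. Pure Math. 33, Part 2, Amer. Math. Soc., 1979.
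\bibitem[Ta]{Ta} M. Takata, \textit{The infinite base change lifting associated to an APF extension of a $p$-adic field}, arXiv:1509.01684.
\bibitem[vD]{vD} G. van Dijk, \textit{Computation of certain induced characters of $\mathfrak p$-adic groups}, Math. Ann. 199 (1972).
\bibitem[Wa]{Wa} J.-L. Waldspurger, \textit{La formule des traces locale tordue}, Mem. Amer. Math. Soc. 251 (2018).
\bibitem[Wi80]{Wi80} J.-P. Wintenberger, \textit{Extensions ab\'eliennes et groupes d'automorphismes de corps locaux}, C. R. Acad. Sci. Paris 290 (1980).
\bibitem[Wi83]{Wi83} J.-P. Wintenberger, \textit{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).
\end{thebibliography}

\end{document}
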